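\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OH}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kin}{K_{\mathrm{in}}}
\newcommand{\Kout}{K_{\mathrm{out}}}

\title[Minimizers in every knot class]{Minimizers in every knot class for scale-invariant O'Hara energies with $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The O'Hara energies $\OH^{4/p,p}$ of closed curves are scale-invariant, and $p=2$ gives the M\"obius energy. For every $p\in(1,2)$ we prove that a) each knot class, prime or composite, contains a minimizer, and no minimizing sequence pulls tight, and b) minimizers are of class $C^{1,\beta}$.

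Part a) rests on a strict inequality: a long knot can be inserted into a closed curve at a cost below its own energy. The saving comes from the excess length of the knot and from the concavity of the integrand. Part b) follows from a cut-off construction for the unit tangent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A knot energy should select an optimal shape in each knot class. If the energy is invariant under scaling, the direct method meets an obstacle: a knotted arc can be shrunk to a point while the energy stays bounded \cite{OH92}. A minimizing sequence may therefore converge to a curve in a simpler class. Whether this \emph{pull-tight} really happens is the basic existence question for scale-invariant knot energies. We show that for the scale-invariant O'Hara energies with $1<p<2$ it happens in no knot class.

\subsection*{O'Hara and M\"obius knot energies}
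For a curve $\gamma$ parametrized by arclength, with intrinsic distance $d_\gamma$, O'Hara \cite{OH91,OH92,OH94} introduced
\[
\OH^{\alpha,p}(\gamma)=\iint\left(\frac1{|\gamma(x)-\gamma(y)|^\alpha}-\frac1{d_\gamma(x,y)^\alpha}\right)^{p/2}dx\,dy .
\]
We use the normalization of \cite{BRS19,BRSV}. For $\alpha p>4$ and $p\geq2$, O'Hara found minimizers in every knot class. The energy is scale-invariant when $\alpha p=4$, and we then write $\OH_p:=\OH^{4/p,p}$. Near the diagonal the integrand of a smooth curve is of order $d_\gamma^{\,p-2}$, so the natural range is $p>1$.

The M\"obius energy is $\OH_2$. Freedman, He, and Wang \cite{FHW} used its M\"obius invariance to undo pull-tight and obtained minimizers in \emph{prime} classes. On numerical evidence, Kusner and Sullivan \cite{KS} conjectured that composite classes contain no minimizers. That problem is open, cf.\ \cite{Lip}.

\subsection*{Energies without M\"obius invariance}
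Blatt, Reiter, and Schikorra \cite{BRS19} proved regularity of critical points of $\OH_p$ for $p\ge2$. The starting point of this paper is their subsequent work with Vorderobermeier \cite{BRSV} on scale-invariant tangent-point energies. There, minimizing sequences are shown to converge outside a finite singular set, at which knots may be lost. Neither paper produces a minimizer in a nontrivial class. For the minimality of circles see \cite{ACFGH,DD}. We know of no published result that gives minimizers in all knot classes for a scale-invariant energy.

\subsection*{Main results}
Knot classes are tame and oriented. A curve of finite energy has a knot class, defined by mollification in Section~\ref{s:top}. For $C^1$-embeddings it is the usual one.

\begin{theorem}\label{th:main}
Let $1<p<2$ and let $K$ be any knot class.
\begin{enumerate}
\item[(a)] There is an embedded closed $C^1$-curve in $K$ that minimizes $\OH_p$ among all curves in $K$.
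\item[(b)] Every minimizing sequence in $K$, scaled to length one, parametrized by arclength and translated, has a subsequence that converges in $W^{1,2}(\R/\Z,\R^3)$ to a minimizer in $K$.
\end{enumerate}
\end{theorem}

So for these energies a singular set as in \cite{BRSV} does not occur. The reason is the following inequality. A \emph{long curve} is a curve $\Gamma:\R\to\R^3$ parametrized by arclength.

\begin{theorem}\label{th:insert}
Let $1<p<2$. Let $\gamma$ be a closed curve of finite energy whose unit tangent is H\"older continuous. Let $\Gamma$ be a long curve of finite energy that is not a straight line. Then the class $[\gamma]\#[\Gamma]$ contains a closed curve $\tilde\gamma$ with
\[
\OH_p(\tilde\gamma)<\OH_p(\gamma)+\OH_p(\Gamma).
\]
\end{theorem}

The hypothesis on $\gamma$ is satisfied by minimizers.

\begin{theorem}\label{th:reg}
Let $1<p<2$. The arclength parametrization of a minimizer of $\OH_p$ in a knot class is of class $C^{1,\beta}$ for some $\beta>0$.
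\end{theorem}

The proofs use only a few properties of the integrand. They therefore apply to arbitrarily small scale-invariant perturbations of the remaining energies in the family, including the M\"obius energy.

\begin{corollary}\label{co:pert}
Let $1<p<2\le r$ and $\lambda>0$. Theorems \ref{th:main}, \ref{th:insert} and \ref{th:reg} hold for $\OH_r+\lambda\OH_p$.
\end{corollary}

\begin{remark}
The bound $p<2$ cannot be relaxed to $p\le 2$ in Theorem~\ref{th:insert}. Take for $\gamma$ a circle, and for $\Gamma$ the image of a prime M\"obius minimizer under an inversion centered on it. By \cite{FHW}, $\OH_2(\gamma)+\OH_2(\Gamma)$ then equals the minimal energy of the class. Theorem~\ref{th:main}(b) also fails for $p=2$, by M\"obius invariance.
\end{remark}

\begin{remark}
We do not settle the Kusner--Sullivan conjecture, nor existence for $\OH_p$ with $p>2$, nor existence for the tangent-point energies of \cite{BRSV}. Our argument uses that the integrand is concave in the excess of arc over chord, with infinite slope at zero. This fails for $p\geq 2$. The tangent-point integrand can vanish on a chord that bypasses a knot, however large the excess is.
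\end{remark}

\subsection*{Outline and comments on the proofs}
In Section~\ref{s:prelim} we write the energy in terms of the variance of the unit tangent on intervals. Passing to the tangent follows \cite{B12,BRS19,BRSV}. Section~\ref{s:top} treats knot classes by mollification, an idea taken from \cite[Section~3]{BRSV}; see also \cite{BGRvdM}. In Section~\ref{s:cut} we cut curves along nearly straight necks and prove Theorem~\ref{th:reg}. The tools there are the projection method of Hardt, Kinderlehrer, and Lin \cite{HKL} and the hole-filling and iteration arguments in \cite{Gia}.

The new step is in Section~\ref{s:insert}. We superpose the tangent of a scaled copy of $\Gamma$ on that of $\gamma$, in two ways that differ by a half turn. On average the two variances add up. The integrand behaves like the variance to the power $p/2<1$, so energy is saved on every interval where both curves have positive variance. The excess length of $\Gamma$ provides such intervals at all large scales, and we let these scales overlap with scales at which $\gamma$ bends.

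Section~\ref{s:exist} concludes by induction on the genus. Excluding concentration by a strict inequality is a classical strategy, going back to Aubin \cite{Aubin}. The closest model is the connected sum inequality of Bauer and Kuwert \cite{BK} for the Willmore energy, whose gain has a different origin.

\subsection*{Notation}
We write $B(x,t)=[x-t,x+t]$ and $B_t=B(0,t)$. The mean of $f$ over $I$ is $(f)_I$, and $3I$ is the concentric interval of three times the length. Constants $c,C>0$ may change from line to line. Throughout, $1<p<2$.

\section{Preliminaries on tangent fields}\label{s:prelim}

A \emph{field} is a measurable map $u$ into $\Sp$, defined on $\R/\Z$ (\emph{periodic}) or on $\R$ (\emph{long}). In the periodic case we put $\bar u=\int_{\R/\Z}u$, call $u$ \emph{closed} if $\bar u=0$, and consider only intervals of length at most $\frac12$. In the long case we put $\bar u=0$. On the set of intervals $I=[x,x+h]$ we use the scale-invariant measure $d\nu=2h^{-2}\,dx\,dh$.

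For a vector-valued $f$ let
\[
V_f(I):=\fint_I|f-(f)_I|^2=\frac12\fint_I\fint_I|f(x)-f(y)|^2\,dx\,dy .
\]
Then $V_f(I)^{1/2}$ is a seminorm in $f$, and
\begin{equation}\label{eq:mono}
|I|\,V_f(I)\le |J|\,V_f(J)\qquad\text{for }I\subset J .
\end{equation}
For a field, $V_u(I)=1-|(u)_I|^2$. If $u=\gamma'$, then $|(u)_I|$ is the ratio of chord to arc. Hence $\OH_p(\gamma)=\E(\gamma')$, where
\[
\E(u):=\int G(V_u(I))\,d\nu(I),\qquad G(v):=\big((1-v)^{-2/p}-1\big)^{p/2}.
\]
We write $\E(u;B)$ for the integral over the intervals $I\subset B$.

All we use about $G\in C^0([0,1))\cap C^2((0,1))$ is
\begin{equation}\label{eq:G}
\begin{gathered}
G'>0,\qquad G(v)\ge \frac{c\,v}{1-v},\qquad G''(v)<0\ \text{ for small }v,\\
\lim_{v\to0}\frac{G(v)}{v^{p/2}}\in(0,\infty),\qquad \lim_{v\to0}\frac{vG'(v)}{G(v)}=\frac p2 .
\end{gathered}
\end{equation}
The lower bound follows from $(1+\xi)^{2/p}\geq1+\xi^{2/p}$ with $\xi=v/(1-v)$. The other properties hold because $G(v)/v^{p/2}$ is smooth and positive on $[0,1)$. The integrand of $\OH_r+\lambda\OH_p$ also satisfies \eqref{eq:G}, so Corollary~\ref{co:pert} needs no separate proof.

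The intervals $I'$ with $I\subset I'\subset 3I$ have a fixed positive $\nu$-measure. So \eqref{eq:mono} gives, for $|I|\le\frac16$ in the periodic case,
\begin{equation}\label{eq:point}
V_u(I)^{p/2}\le C\int_{I\subset I'\subset 3I}V_u(I')^{p/2}\,d\nu(I').
\end{equation}
Consequently, if $\E(u)<\infty$, then $V_u(I)\to0$ uniformly as $|I|\to0$. For long fields, also $\sup_{I\not\subset B_S}V_u(I)\to0$ as $S\to\infty$.

The next lemma is well known, cf.\ \cite{FHW,B12}.

\begin{lemma}\label{la:apriori}
For every $\Lambda$ there is $\kappa>0$ such that $\E(u)\le\Lambda$ implies $|(u)_I|\ge4\kappa$ for all $I$. An energy bound gives compactness in $L^2_{\mathrm{loc}}$, and $\E$ is lower semicontinuous under this convergence.
\end{lemma}

\begin{proof}
Let $I=[x,x+h]$ and $r=|\int_Iu|$. For $0\le s,t\le h/4$ the interval $[x+s,x+h-t]$ has length at least $h/2$ and chord at most $r+s+t$. By the lower bound in \eqref{eq:G},
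\[
C\Lambda\ge\int_0^{h/4}\!\!\int_0^{h/4}\Big(\frac1{(r+s+t)^2}-\frac4{h^2}\Big)\,ds\,dt\ge\log\frac h{24r}-\frac14 .
\]
Next, Fubini's theorem and $G(v)\ge cv$ show that $\E$ locally controls $[u]^2_{W^{1/2,2}}$. The remaining claims follow from Rellich's theorem and Fatou's lemma.
\end{proof}

From now on we fix a bound $\Lambda$ for the energies of the given curves, and the corresponding $\kappa$. Constants may depend on $G$ and $\Lambda$. On $(0,1-\kappa^2]$ we have
\begin{equation}\label{eq:G2}
c\,v^{p/2}\le G(v)\le Cv^{p/2},\qquad G'(v)\le Cv^{p/2-1},\qquad G''(v)\le C .
\end{equation}

Modifying a closed field usually produces a small mean. It can be removed at a proportional cost.

\begin{lemma}\label{la:close}
Let $u$ be a periodic field with $|(u)_I|\ge2\kappa$ for all $I$, and let $|\bar u|$ be small enough. Then there is a closed field $\hat u$ with
\[
\|\hat u-u\|_{L^\infty}\le C|\bar u|,\qquad \E(\hat u)\le(1+C|\bar u|)\,\E(u).
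\]
\end{lemma}

\begin{proof}
For small $a\in\R^3$ put $u_a=(u+a)/|u+a|$. The map $a\mapsto\int u_a$ has bounded second derivatives. Its derivative at $0$ is the symmetric matrix with quadratic form $e\mapsto\int|u\wedge e|^2$.

Let $|e|=1$. By the intermediate value theorem, some interval $I$ of length $\frac12$ satisfies $\int_Iu\cdot e=\frac12\bar u\cdot e$. Then
\[
\kappa\le\Big|\int_Iu\Big|\le\frac12|\bar u|+\int|u\wedge e| ,
\]
so the quadratic form is uniformly positive. The inverse function theorem gives $a$ with $|a|\le C|\bar u|$ and $\int u_a=0$. Since $V_{u_a}\le(1+C|a|)V_u$, the energy bound follows from \eqref{eq:G2}.
\end{proof}

\section{Ambient isotopy for fields of finite energy}\label{s:top}

Fix $M$ large in terms of $\kappa$, and put $\eps_0=M^{-3}$. In this section all fields have finite energy and satisfy $|(u)_I|\ge\kappa$ and $|\bar u|\le\eps_0$. The implicit constants in $O(1/M)$ are absolute.

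An interval $I$ is \emph{flat} for $u$ if $V_u(I)\le\eps_0$. A \emph{gauge} is a smooth function $\tau$ with $\inf\tau>0$ and $|\tau'|\le1/M$ such that, for each $x$, all subintervals of $J_x:=B(x,M\tau(x))$ are flat. Small constants are gauges, and so are convex combinations of gauges.

Let $\gamma_u$ be a primitive of $u-\bar u$. With a standard mollifier $\eta$ supported in $(-1,1)$, set
\[
\gamma_u^\tau(x):=\int\eta(z)\,\gamma_u(x+\tau(x)z)\,dz .
\]
We claim that
\begin{equation}\label{eq:dq}
\frac{\gamma_u^\tau(y)-\gamma_u^\tau(x)}{y-x}=O(1/M)+
\begin{cases}(u)_{J_x}&\text{if }|y-x|\le M\tau(x)/4,\\ (u)_{[x,y]}&\text{otherwise.}\end{cases}
\end{equation}
In the first case, the derivative of $\gamma_u^\tau$ between $x$ and $y$ is, up to $O(1/M)$, a weighted mean of $u$ over a subinterval of $J_x$ of length comparable to $|J_x|/M$. It thus differs from $(u)_{J_x}$ by $O(1/M+\sqrt{M\eps_0})$. In the second case, use $|\gamma_u^\tau-\gamma_u|\le2\tau$ and $\tau(x)+\tau(y)\le 9|y-x|/M$.

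By \eqref{eq:dq}, $\gamma_u^\tau$ is a smooth embedding. For periodic $u$ we denote its knot class by $[u]$. By the isotopy extension theorem \cite[Chapter~8]{Hirsch}, this class does not depend on the gauge.

A pair $(r,R)$ with $R\ge M^2r$ is a \emph{neck} of $u$ if all intervals $I\subset B_R$ with $I\not\subset B_r$ are flat. Given a neck, choose a gauge that equals $|x|/(2M)$ for $4r\le|x|\le R/4$ and decreases to a small constant on both sides of this range. On this range, \eqref{eq:dq} shows that both
\[
(\gamma_u^\tau)'(x)\qquad\text{and}\qquad\frac{\gamma_u^\tau(x)-\gamma_u^\tau(0)}x
\]
equal $(u)_{B_{2|x|}}+O(1/M)$. So the distance from $\gamma_u^\tau(0)$ grows strictly along both branches. Points with $|x|\le4r$ are at distance less than $5r$, and points with $|x|\ge R/4$ are at distance more than $\kappa R/8$.

Hence each sphere around $\gamma_u^\tau(0)$ with radius in $[5r,\kappa R/10]$ meets the curve transversally in exactly two points. The arc inside determines a knot class $\Kin(u)$. In the periodic case the arc outside determines a class $\Kout(u)$, and
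\[
[u]=\Kout(u)\,\#\,\Kin(u).
\]
Taking convex combinations of gauges shows that these classes do not change when the neck is lengthened. For a long field $w$, every pair $(r,R)$ with $r$ large and $R\geq M^2r$ is a neck, and we put $[w]:=\Kin(w)$.

\begin{lemma}\label{la:top}
Let $u$ and $\tilde u$ be fields as above.
\begin{enumerate}
\item[(a)] Let both be periodic. Suppose that a constant $\tau_0$ is a gauge for both, and that $|(u)_I-(\tilde u)_I|\le1/M$ whenever $|I|\ge\tau_0$. Then $[u]=[\tilde u]$.
\item[(b)] Let $(r,R)$ be a neck of both. If the hypotheses on $\tau_0$ in (a) hold for the intervals in $B_R$, with $\tau_0\le r/M$, then $\Kin(u)=\Kin(\tilde u)$.
\item[(c)] Let both be periodic with a common neck $(r,R)$. If $u=\tilde u$ outside $B_r$, then $\Kout(u)=\Kout(\tilde u)$.
\item[(d)] If all intervals in $B_R$ are flat for $u$, then $\Kin(u)$ is trivial for every neck $(r,R)$.
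\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) choose a common gauge $\tau\ge\tau_0$. By \eqref{eq:dq}, the difference quotients of $\gamma_u^\tau$ and $\gamma_{\tilde u}^\tau$ agree up to $O(1/M)$; in (b) this holds on $B_{R/2}$. So their convex combinations are embeddings. In (b) they all meet the above spheres transversally in two points, which gives an isotopy of the ball--arc pairs.

For (c), use the sphere of radius $\kappa R/10$ and argue in the same way on the set $|x|\geq\kappa R/20$. If an interval with an endpoint in this set meets $B_r$, the means of $u$ and $\tilde u$ over it differ by at most $Cr/(\kappa R)\le1/M$.

For (d), take a gauge comparable to $r/M$ on $B_{4r}$. Then the distance from $\gamma_u^\tau(0)$ is monotone on both branches from the center outward, so the arc is unknotted.
\end{proof}

By (a), Lemma~\ref{la:close} preserves the knot class when $|\bar u|$ is small.

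\section{Cutting along necks: Proof of Theorem~\ref{th:reg}}\label{s:cut}

We first interpolate between a field and a constant.

\begin{lemma}\label{la:cut}
Let $u$ be a field with $\theta^2:=V_u(B_{4s})<1$, and let $e=(u)_{B_{4s}}/|(u)_{B_{4s}}|$. Let $0<h\le s$, and let $\chi:B_{4s}\to[0,1]$ have Lipschitz constant $1/h$. Denote by $\mathcal B$ the set of intervals in $B_{4s}$ on which $\chi\not\equiv1$. Denote by $\mathcal A$ the set of those $I\in\mathcal B$ with $|I|\le h$ on which $\chi\not\equiv0$.

Then there is $\tilde u:B_{4s}\to\Sp$ with $\tilde u=u$ where $\chi=1$, with $\tilde u=e$ where $\chi=0$, and with
\begin{gather}
\int_{B_{4s}}|\tilde u-e|^2\le C\int_{B_{4s}}|u-e|^2\le Cs\,\theta^2,\label{eq:cut1}\\
\int_{\mathcal B}V_{\tilde u}^{p/2}\,d\nu\le C\int_{\mathcal A}V_u^{p/2}\,d\nu+C\Big(\frac sh\Big)^2\theta^p .\label{eq:cut2}
\end{gather}
\end{lemma}

\begin{proof}
We have $\fint_{B_{4s}}|u-e|^2=2-2|(u)_{B_{4s}}|\le2\theta^2$. The function $f=e+\chi(u-e)$ satisfies
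\[
V_f(I)\le2V_u(I)+2\,\frac{|I|^2}{h^2}\fint_I|u-e|^2 .
\]
Raise this to the power $p/2<1$. Apply Jensen's inequality in the position of $I$, and then integrate over its length, using $p>1$. This gives
\[
\int_{\mathcal A}V_f^{p/2}\,d\nu\le C\int_{\mathcal A}V_u^{p/2}\,d\nu+C\,\frac sh\,\theta^p .
\]

To return to the sphere, put $\pi_a(y)=(y-a)/|y-a|$ for $|a|\le\frac12$, and $u_a=(\pi_a|_{\Sp})^{-1}\circ\pi_a\circ f$. The inverse maps are uniformly Lipschitz, and
\[
|\pi_a(y)-\pi_a(y')|\le\frac{2|y-y'|}{|y'-a|}.
\]
Taking $y'=e$ gives $|u_a-e|\le C|u-e|$, hence \eqref{eq:cut1}. Since $|y'-a|^{-2}$ is locally integrable in $a\in\R^3$, the average of $V_{u_a}(I)$ over $a$ is at most $CV_f(I)$. By Jensen's inequality, some $\tilde u=u_a$ satisfies
\[
\int_{\mathcal A}V_{\tilde u}^{p/2}\,d\nu\le C\int_{\mathcal A}V_f^{p/2}\,d\nu .
\]
For $I\in\mathcal B\setminus\mathcal A$, either $V_{\tilde u}(I)=0$, or $|I|>h$ and $V_{\tilde u}(I)\le Cs\theta^2/|I|$. These intervals contribute at most $C(s/h)^2\theta^p$.
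\end{proof}

\subsection{Removing an arc from a closed curve}
For a closed field $u$ put
\[
E(t):=\E(u;B_t),\qquad D(s):=E(16M^2s)-E(s),
\]
where $E(t)=\E(u)$ for $t\ge\frac12$.

\begin{proposition}\label{pr:excise}
There is $\eps_1>0$ with the following property. Let $u$ be closed with $\E(u)\le\Lambda$, and let $s\le\eps_1$ and $D(s)\le\eps_1$. Then $(4s,4M^2s)$ is a neck of $u$. Moreover, there is a closed field $u'$ with $[u]=[u']\,\#\,\Kin(u)$ such that, for every $\delta\in(0,1)$,
\[
\E(u')\le\E(u)-E(s)+C_\delta D(s)+\delta\sum_{j\ge0}2^{-j/2}E(2^js)+Cs .
\]
\end{proposition}

\begin{proof}
The neck property follows from \eqref{eq:point}. So does $\theta^p\le CD(s)$, where $\theta^2=V_u(B_{4s})$. Apply Lemma~\ref{la:cut} with $h=s$, with $\chi=0$ on $B_{2s}$ and $\chi=1$ outside $B_{3s}$. Extend $\tilde u$ by $u$. No interval of $\mathcal A$, and no interval on which $\chi\equiv1$, lies in $B_s$. Therefore
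\begin{equation}\label{eq:in}
\int_{I\subset B_{4s}}V_{\tilde u}^{p/2}\,d\nu\le CD(s).
\end{equation}
Every other interval on which $\tilde u\ne u$ meets $B_{3s}$ and has $|I|\ge s$. For these, \eqref{eq:cut1} gives
\begin{equation}\label{eq:out}
V_{\tilde u}(I)^{1/2}\le V_u(I)^{1/2}+C\theta\,(s/|I|)^{1/2}.
\end{equation}
For small $\eps_1$, the estimates \eqref{eq:in}, \eqref{eq:out} and \eqref{eq:point} show that all intervals in $B_{4M^2s}$ are flat for $\tilde u$. They also show that $|(\tilde u)_I|\ge2\kappa$ for all $I$. Thus \eqref{eq:G2} applies, and $\E(\tilde u;B_{4s})\le CD(s)$.

For the intervals in \eqref{eq:out}, we obtain from \eqref{eq:G2} and Young's inequality that
\[
G(V_{\tilde u})\le G(V_u)+(s/|I|)^{1/2}\big(\delta\,G(V_u)+C_\delta\theta^p\big).
\]
Those with $2^js\le|I|<2^{j+1}s$ lie in $B_{2^{j+3}s}$ and have bounded $\nu$-measure. Summing over $j$ and renaming $\delta$ gives the asserted bound for $\tilde u$.

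Finally $|\int\tilde u|\le Cs$, so Lemma~\ref{la:close} turns $\tilde u$ into a closed field $u'$ at cost $Cs$. By Lemma~\ref{la:top}(a), (c), (d) we have $[u']=[\tilde u]=\Kout(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
Let $u$ be the unit tangent of a minimizer of length one. There is $s_0>0$ such that, for every center and every $s\le s_0$, Proposition~\ref{pr:excise} applies and all intervals in $B_{4M^2s}$ are flat. By Lemma~\ref{la:top}(d) we get $[u']=[u]$, hence $\E(u')\ge\E(u)$. With $\delta=\frac14$ and $C_1=C_{1/4}$ this reads
\[
(1+C_1)E(s)\le C_1E(16M^2s)+\frac14\sum_{j\ge0}2^{-j/2}E(2^js)+Cs .
\]
Since $\frac14\sum_j2^{-j/2}<1$, there is $\sigma\in(0,\frac12)$ with
\[
\vartheta:=\frac{C_1(16M^2)^\sigma+\frac14\sum_j2^{j(\sigma-1/2)}}{1+C_1}<1 .
\]
The finite quantity $H(t)=\sup_{s\ge t}s^{-\sigma}E(s)$ then satisfies
\[
H(t)\le\max\{\Lambda s_0^{-\sigma},\ \vartheta H(t)+C\}.
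\]
So $H$ is bounded, uniformly in the center. By \eqref{eq:point}, $V_u(I)\le C|I|^{2\sigma/p}$. Campanato's theorem \cite[Chapter~III]{Gia} gives $u\in C^{0,\sigma/p}$.
\end{proof}

\subsection{Straightening the ends of a long curve}
Here it matters that the cost is bounded by the variance alone, with no contribution from the energy on smaller scales.

\begin{proposition}\label{pr:trunc}
Let $w$ be a long field with $\E(w)\le\Lambda$. For large $S$ put $\theta^2=V_w(B_{4S})$. Then there are $e\in\Sp$ and a long field $w^S$, equal to $w$ on $B_S$ and to $e$ outside $B_{2S}$, such that
\[
\int_\R|w^S-e|^2\le CS\theta^2,\qquad\E(w^S)\le\E(w)+C\theta^p .
\]
Moreover, $[w^S]=[w]$ and $|(w^S)_I|\ge4\kappa$ for all $I$.
\end{proposition}

\begin{proof}
The tail energy $T(t):=\E(w)-\E(w;B_t)$ decreases to $0$, and $\theta^p\le CT(S)$ by \eqref{eq:point}.

Let $S\le t<t'\le2S$ and $h=(t'-t)/3$. Apply Lemma~\ref{la:cut} with $s=S$, with $\chi=1$ on $B_{t+h}$ and $\chi=0$ outside $B_{t+2h}$. Extend the resulting $\tilde w$ by $e$. The intervals of $\mathcal A$ lie in $B_{t'}$ but not in $B_t$. Intervals not contained in $B_{4S}$ have $V_{\tilde w}(I)\le CS\theta^2/|I|$, and have $V_{\tilde w}(I)=0$ unless they meet $B_{2S}$. Thus
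\[
\int_{I\not\subset B_{t+h}}V_{\tilde w}^{p/2}\,d\nu\le C\,X(t,t'),\qquad X(t,t'):=T(t)-T(t')+(S/h)^2\theta^p .
\]
Suppose that $(S/h)^2\theta^p\le T(S)$, or that $h=S/6$. Then $X(t,t')\le CT(S)$ is small, so all intervals $I\not\subset B_{t+h}$ are flat for $\tilde w$ by \eqref{eq:point}. The other intervals are unchanged. Hence $|(\tilde w)_I|\geq4\kappa$ for all $I$, and $[\tilde w]=[w]$ by Lemma~\ref{la:top}(b). Furthermore, for some $C_2\ge1$,
\begin{equation}\label{eq:tr}
\E(\tilde w)\le\E(w)-T(t')+C_2X(t,t').
\end{equation}

If $T(t')\geq C_2X(t,t')$ for one of these pairs $(t,t')$, we take $w^S=\tilde w$. Otherwise $T(t')\le C_2X(t,t')$ holds for all $S\le t<t'\le2S$, because it is trivial when $(S/h)^2\theta^p>T(S)$. This means that
\[
T(t')\le\vartheta\,T(t)+\frac{9S^2}{(t'-t)^2}\,\theta^p,\qquad\vartheta=\frac{C_2}{1+C_2}.
\]
Iterating along $t_j=S+\mu^jS/2$, where $\sqrt\vartheta<\mu<1$, gives $T(3S/2)\le C\theta^p$. Now use \eqref{eq:tr} with $t=3S/2$ and $t'=2S$.
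\end{proof}

\section{Inserting a knot saves energy: Proof of Theorem~\ref{th:insert}}\label{s:insert}

Scale $\gamma$ to length one, and put $u=\gamma'$ and $w=\Gamma'$. We first fix a large integer $m$, and then let a parameter $\theta$ tend to $0$. The constants $c$ and $C$ are independent of both. Constants $C_m$ may depend on $m$ and on the H\"older norm of $u$.

\medskip
\noindent\underline{Step 1: A scale for $w$.}
The function $t\mapsto V_w(B_t)$ is continuous and tends to $0$ at infinity. Since $w$ is not constant, \eqref{eq:mono} shows that it is positive for all $t$ beyond some $t_1$. For small $\theta$, let $4S$ be the first $t\geq t_1$ at which it equals $\theta^2$. Then $S\to\infty$ as $\theta\to0$. For small $\theta$ we therefore have
\begin{equation}\label{eq:wlow}
V_w(B_t)\ge\theta^2\qquad\text{for }2^{-m}S\le t\le S .
\end{equation}
Let $w^S$ and $e$ be given by Proposition~\ref{pr:trunc}.

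\medskip
\noindent\underline{Step 2: A place and a scale for $u$.}
Put $\Theta^2=2^m\theta^2$. Choose a shortest interval with $V_u=\Theta^2$, and translate so that it is $B_\rho$. All shorter intervals have $V_u\le\Theta^2$. In particular, the means of $u$ over adjacent intervals of equal length at most $\rho$ differ by at most $C\Theta$, and these means are nearly unit vectors. Since $\int u=0$, going once around the circle shows that $\rho\le C\Theta$.

With $s:=2^m\rho$ we obtain, using \eqref{eq:mono},
\begin{equation}\label{eq:ulow}
s\le C_m\theta,\qquad V_u(B_t)\ge\theta^2\quad\text{for }2^{-m}s\le t\le s .
\end{equation}

For any $x$ and $j\ge1$, a telescoping sum over $j$ dyadic scales and the H\"older continuity of $u$, say with exponent $\beta$, give
\[
|u(x)-(u)_{B(x,\rho)}|\le Cj\Theta+C_m2^{-j\beta}.
\]
Take $j$ of order $\log(1/\theta)$. For $x\in B_{2s}$ we also have $|(u)_{B(x,\rho)}-(u)_{B_\rho}|\le C_m\theta$. Hence
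\begin{equation}\label{eq:eps}
\eps:=\sup_{B_{2s}}|u-u(0)|\le C_m\,\theta\log(1/\theta).
\end{equation}

\medskip
\noindent\underline{Step 3: Two superpositions.}
Rotate the two curves so that $u(0)=e=e_1$. Let $v(x)=w^S(Sx/s)$. This field equals $e_1$ outside $B_{2s}$, and we also regard it as periodic. Then
\begin{equation}\label{eq:v}
\E(v)\le\E(w)+C\theta^p,\qquad\int|v-e_1|^2\le Cs\,\theta^2 .
\end{equation}

For $y\in\Sp$ near $e_1$, let $R(y)$ be the rotation about $e_1\wedge y$ that takes $e_1$ to $y$. It is smooth in $y$, and $R(e_1)=\mathrm{Id}$. Let $Q_+=\mathrm{Id}$ and $Q_-=Q:=\operatorname{diag}(1,-1,-1)$, and define
\[
u_\pm(x):=\begin{cases}R(u(x))\,Q_\pm v(x)&\text{if }x\in B_{2s},\\ u(x)&\text{otherwise.}\end{cases}
\]
For two points $x,y$ write $\Delta f=f(x)-f(y)$. We claim that
\begin{align}
\tfrac12\big(|\Delta u_+|^2+|\Delta u_-|^2\big)&\le|\Delta u|^2+\big(|\Delta v|+C\eps|\Delta u|\big)^2,\label{eq:avg}\\
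\big||\Delta u_+|^2-|\Delta u_-|^2\big|&\le4|\Delta u|\,\big(|\Delta v|+C\eps|\Delta u|\big).\label{eq:diff}
\end{align}
This is clear if both points lie outside $B_{2s}$.

Suppose that $x\in B_{2s}$ and $y\notin B_{2s}$, so that $v(y)=e_1$. Then $u_\pm(x)=t\,u(x)\pm\xi$, where $t=v(x)\cdot e_1$, $\xi\perp u(x)$ and $|\xi|\le|\Delta v|$. The left-hand side of \eqref{eq:avg} equals
\[
2-2t\,u(x)\cdot u(y)\le(2-2t)+\big(2-2u(x)\cdot u(y)\big)=|\Delta v|^2+|\Delta u|^2 .
\]
The left-hand side of \eqref{eq:diff} equals $4|\xi\cdot u(y)|=4|\xi\cdot\Delta u|$. Both claims follow.

Now suppose that $x,y\in B_{2s}$. Split the rotation $N=R(u(x))^TR(u(y))$ as $N=N_0+N_1$, where $QN_0Q=N_0$ and $QN_1Q=-N_1$. Then
\[
|\Delta u_\pm|=|v(x)-Q_\pm NQ_\pm v(y)|=|v(x)-N_0v(y)\mp N_1v(y)| .
\]
The matrix $N_1$ consists of the off-diagonal entries in the first row and the first column of $N$. Since $N$ is orthogonal and $N_{11}=u(x)\cdot u(y)$, its operator norm is
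\[
\|N_1\|=\sqrt{1-N_{11}^2}\le|\Delta u| .
\]
Next, $QR(y)Q=R(Qy)$, so the differential of $R$ at $e_1$ takes values in the matrices that change sign under conjugation with $Q$. Hence $\|N_0-\mathrm{Id}\|\le C\eps|\Delta u|$. Expanding the squares now proves \eqref{eq:avg} and \eqref{eq:diff}.

\medskip
\noindent\underline{Step 4: The energy on each interval.}
For an interval $I$ put $V_\pm=V_{u_\pm}(I)$ and
\[
a=\min\{V_u(I),V_v(I)\},\qquad b=\max\{V_u(I),V_v(I)\}.
\]
Averaging \eqref{eq:avg} and \eqref{eq:diff} over $I\times I$ gives
\begin{equation}\label{eq:V}
\frac{V_++V_-}2\le a+b+C\eps\sqrt{ab}+C\eps^2b,\qquad(V_+-V_-)^2\le Ca+C\eps^2b .
\end{equation}
We have $b\le1-16\kappa^2$. Moreover, $a\to0$ uniformly in $I$ as $\theta\to0$. Indeed, $V_u(I)$ is small if $|I|\le\sqrt s$, and $V_v(I)$ is small otherwise, by \eqref{eq:v}. Therefore $V_\pm\le b+o(1)$. In particular $|(u_\pm)_I|\ge2\kappa$, and \eqref{eq:G2} applies to all quantities below.

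The upper bounds on $G''$ and $G'$ in \eqref{eq:G2} turn \eqref{eq:V} into
\begin{equation}\label{eq:semi}
\frac{G(V_+)+G(V_-)}2\le G(a+b)+Ca+C\eps\,a^{1/2}b^{(p-1)/2}+C\eps^2b^{p/2}.
\end{equation}

Now we use $p<2$. The function $G$ is concave near $0$, and $G'(a)\to\infty$ as $a\to0$. For small $a>0$, the maximum of $G'$ on $[a,1-\kappa^2]$ is therefore $G'(a)$. By \eqref{eq:G},
\[
G(a+b)\le G(b)+aG'(a)=G(b)+\Big(\frac p2+o(1)\Big)G(a)\le G(a)+G(b)-3c\,a^{p/2}.
\]
This gain absorbs the errors in \eqref{eq:semi} that involve $a$. First, $Ca\le c\,a^{p/2}$ for small $a$. Second, by Young's inequality and $p/(p-1)>2$,
\[
C\eps\,a^{1/2}b^{(p-1)/2}\le c\,a^{p/2}+C\eps^2b^{p/2}.
\]
Altogether, on every interval,
\begin{equation}\label{eq:key}
\frac{G(V_+)+G(V_-)}2\le(1+C\eps^2)\big(G(V_u)+G(V_v)\big)-c\,\min\{V_u,V_v\}^{p/2}.
\end{equation}

For $t=2^{-j}s$ with $j=1,\dots,m$, consider the intervals $I$ with $B_t\subset I\subset B_{2t}$. These $m$ families are essentially disjoint, and each has the same fixed positive $\nu$-measure. On them $\min\{V_u,V_v\}\ge\theta^2/2$, by \eqref{eq:wlow}, \eqref{eq:ulow} and \eqref{eq:mono}. Integrating \eqref{eq:key} and using \eqref{eq:v}, we find for one of the two signs that
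\begin{equation}\label{eq:gain}
\E(u_\pm)\le\E(u)+\E(w)-(cm-C)\,\theta^p+C\eps^2 .
\end{equation}

\medskip
\noindent\underline{Step 5: Closing the curve and identifying its class.}
By \eqref{eq:v} and \eqref{eq:ulow},
\[
\Big|\int u_\pm\Big|\le\int|v-e_1|\le Cs\,\theta\le C_m\theta^2 .
\]

For small $\theta$, all intervals in $B_{4M^2s}$ are flat for $u$. Intervals not contained in $B_{4s}$ have $V_v\le C\theta^2$. By \eqref{eq:V}, the pair $(4s,4M^2s)$ is thus a neck of $u$, $v$ and $u_\pm$. Lemma~\ref{la:top}(c), (d) give $\Kout(u_\pm)=[u]$. On $B_{4M^2s}$ the field $u_\pm$ is uniformly close to $Q_\pm v$, and $Q_\pm$ is a rotation. So Lemma~\ref{la:top}(b) gives $\Kin(u_\pm)=[w^S]=[w]$.

Lemma~\ref{la:close} now yields a closed field $\hat u$ with $[\hat u]=[u]\#[w]$. By \eqref{eq:gain} and \eqref{eq:eps},
\[
\E(\hat u)\le\E(u)+\E(w)-(cm-C)\,\theta^p+C_m\,\theta^2\log^2(1/\theta).
\]
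Choose $m$ with $cm-C\ge1$. Since $p<2$, the right-hand side is less than $\E(u)+\E(w)$ for small $\theta$. A primitive of $\hat u$ is the required curve $\tilde\gamma$. \qed

\section{Minimizing sequences do not pull tight: Proof of Theorem~\ref{th:main}}\label{s:exist}

Let $\mu(K)$ be the infimum of $\E$ over the closed fields of class $K$. It is finite, since smooth knots have finite energy. We prove (b) by induction on the genus of $K$. Part (a) then follows from Theorem~\ref{th:reg} and Lemma~\ref{la:apriori}. We use two classical facts: the genus is additive under connected sum, and connected sum admits cancellation \cite{Sch}.

Put $\Lambda=\mu(K)+1$. Let $u_k$ be closed fields of class $K$ with $\E(u_k)\le\Lambda$ and $\E(u_k)\to\mu(K)$. Let $\lambda_k\in(0,\frac12]$ be the largest number such that all intervals of length at most $\lambda_k$ are flat for $u_k$. We claim that
\begin{equation}\label{eq:noconc}
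\inf_k\lambda_k>0 .
\end{equation}

Given \eqref{eq:noconc}, Lemma~\ref{la:apriori} provides a subsequence that converges in $L^2$ to a closed field $u$ with $\E(u)\le\mu(K)$. A small constant is a gauge for $u$ and for all $u_k$. So $[u]=K$ by Lemma~\ref{la:top}(a), and (b) follows. It remains to prove \eqref{eq:noconc}. Suppose that $\lambda_k\to0$ along a subsequence.

\medskip
\noindent\underline{Step 1: Blow-up.}
After a translation, $V_{u_k}(B_{\lambda_k/2})=\eps_0$. By Lemma~\ref{la:apriori}, a subsequence of $w_k(x):=u_k(\lambda_kx)$ converges in $L^2_{\mathrm{loc}}(\R)$ to a long field $w$ with $\E(w)\le\Lambda$. Since $V_w(B_{1/2})=\eps_0$, this field is not constant, and $\E(w)>0$.

Choose $S_0\geq1$ such that $V_w(I)\le\eps_0/2$ for all $I\not\subset B_{S_0}$. Choose $R_k\to\infty$ so slowly that $\lambda_kR_k\to0$ and $\|w_k-w\|_{L^1(B_{R_k})}\to0$.

Intervals of length at most $1$ are flat for $w_k$ and for $w$. On longer intervals in $B_{R_k}$, the means and variances of $w_k$ and $w$ are uniformly close. So for large $k$ the pair $(\lambda_kS_0,\lambda_kR_k)$ is a neck of $u_k$. Lemma~\ref{la:top}(b), applied to $w_k$ and $w$ with $\tau_0=1/(2M)$, gives
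\[
\Kin(u_k)=[w].
\]

\medskip
\noindent\underline{Step 2: Removing the small knot.}
Let $E_k$ and $D_k$ be the quantities of Proposition~\ref{pr:excise} for $u_k$. By the pigeonhole principle there are $s_k$ with
\[
\lambda_k\sqrt{R_k}\le s_k\le\frac{\lambda_kR_k}{16M^2}\qquad\text{and}\qquad D_k(s_k)\to0 .
\]
Fatou's lemma gives $\liminf_kE_k(s_k)\ge\E(w)$.

Proposition~\ref{pr:excise} provides closed fields $u_k'$ with $K=[u_k']\#[w]$. By cancellation, the class $K_0:=[u'_k]$ does not depend on $k$. Letting $k\to\infty$ and then $\delta\to0$ in the energy estimate, we obtain
\begin{equation}\label{eq:split}
\mu(K_0)+\E(w)\le\mu(K),\qquad K=K_0\,\#\,[w].
\end{equation}

\medskip
\noindent\underline{Step 3: Putting it back.}
If $[w]$ is trivial, then $K_0=K$, and \eqref{eq:split} contradicts $\E(w)>0$. This case includes the start of the induction, where $K$ is the unknot.

If $[w]$ is nontrivial, then $K_0$ has smaller genus than $K$. By induction it contains a minimizer, whose unit tangent is H\"older continuous by Theorem~\ref{th:reg}. Theorem~\ref{th:insert} now gives
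\[
\mu(K)<\mu(K_0)+\E(w),
\]
which again contradicts \eqref{eq:split}. This proves \eqref{eq:noconc} and the theorem. \qed

\begin{thebibliography}{99}

\bibitem{ACFGH} A.~Abrams, J.~Cantarella, J.~H.~G. Fu, M.~Ghomi, and R.~Howard. Circles minimize most knot energies. \emph{Topology} 42 (2003), 381--394.

\bibitem{Aubin} T.~Aubin. \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire. \emph{J. Math. Pures Appl.} 55 (1976), 269--296.

\bibitem{BK} M.~Bauer and E.~Kuwert. Existence of minimizing Willmore surfaces of prescribed genus. \emph{Int. Math. Res. Not.} 2003, no.~10, 553--576.

\bibitem{B12} S.~Blatt. Boundedness and regularizing effects of O'Hara's knot energies. \emph{J. Knot Theory Ramifications} 21 (2012), 1250010.

\bibitem{BGRvdM} S.~Blatt, A.~Gilsbach, Ph.~Reiter, and H.~von der Mosel. Stability of knot equivalence at low regularity, and symmetric critical knots for the M\"obius energy. Preprint, 2025.

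\bibitem{BRS19} S.~Blatt, Ph.~Reiter, and A.~Schikorra. On O'Hara knot energies I: Regularity for critical knots. arXiv:1905.06064.

\bibitem{BRSV} S.~Blatt, Ph.~Reiter, A.~Schikorra, and N.~Vorderobermeier. Scale-invariant tangent-point energies for knots. arXiv:2104.10238.

\bibitem{DD} E.~D\"ohrer and A.~Dohmen. A Fenchel theorem for the Gauss maps and uniqueness of minimizers of nonlocal curvature energies. arXiv:2604.02042.

\bibitem{FHW} M.~H. Freedman, Z.-X. He, and Z.~Wang. M\"obius energy of knots and unknots. \emph{Ann. of Math.} 139 (1994), 1--50.

\bibitem{Gia} M.~Giaquinta. \emph{Multiple integrals in the calculus of variations and nonlinear elliptic systems}. Princeton University Press, 1983.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, and F.-H. Lin. Stable defects of minimizers of constrained variational principles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 297--322.

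\bibitem{Hirsch} M.~W. Hirsch. \emph{Differential topology}. Springer, 1976.

\bibitem{KS} R.~B. Kusner and J.~M. Sullivan. M\"obius energies for knots and links, surfaces and submanifolds. In \emph{Geometric topology (Athens, GA, 1993)}, Amer. Math. Soc., 1997, 570--604.

\bibitem{Lip} M.~Lipton. Complex methods in the asymptotics of M\"obius energy integrals of helix curves. arXiv:2605.12815.

\bibitem{OH91} J.~O'Hara. Energy of a knot. \emph{Topology} 30 (1991), 241--247.

\bibitem{OH92} J.~O'Hara. Family of energy functionals of knots. \emph{Topology Appl.} 48 (1992), 147--161.

\bibitem{OH94} J.~O'Hara. Energy functionals of knots II. \emph{Topology Appl.} 56 (1994), 45--61.

\bibitem{Sch} H.~Schubert. Die eindeutige Zerlegbarkeit eines Knotens in Primknoten. \emph{S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl.} 1949, no.~3, 57--104.

\end{thebibliography}

\end{document}
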